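\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,braket,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Key Recovery for the Even-Mansour Cipher\\
with an Optimal Number of Quantum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simon's algorithm recovers the key of the $N$-bit Even-Mansour cipher from about $N$ superposition queries to the cipher and $N$ queries to its public permutation. This attack has recently been run on quantum hardware for small $N$.
This paper gives an attack that needs fewer queries and proves a matching security bound.
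In polynomial time, we recover the whole key with at most $N/2$ cipher queries and $N+o(N)$ queries in total. This halves the cost of Simon's attack, and the leading constant of the total is optimal.
More generally, for a random permutation and every $2\le q\le N$, we show that an attacker with $q$ cipher queries needs $\Theta(q\,2^{N/(q+1)})$ permutation queries and that this many suffice.
Below this threshold the cipher is indistinguishable from a random permutation, even under adaptive forward and inverse superposition queries.
The polynomial-time attack also covers the family of AES-like S-boxes used on hardware.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The quantum security of a symmetric cipher depends strongly on how the attacker can access it.
The Even-Mansour (EM) cipher \cite{em} is the standard example.
If the cipher answers only classical queries, a quantum attacker needs about $2^{N/3}$ queries at block length $N$ \cite{km,offline,abkm}.
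If it answers queries in superposition, Kuwakado and Morii \cite{km} showed that Simon's algorithm \cite{simon} finds the key in polynomial time.
Later analyses removed the need for an exact promise \cite{kaplan} and showed that $N+O(1)$ iterations suffice \cite{bonnetain}.
K\"ohler et al.\ \cite{koehler} carried out this attack on a quantum processor for $N=3,4$, and Kim et al.\ \cite{kim} report period recovery up to $N=10$.
In the other direction, two rounds of EM are now known to resist superposition queries \cite{acmt}.

Each iteration of Simon's attack calls the cipher once and the public permutation once, and yields at most one bit of information on the first key.
The two calls are very different resources.
The attacker can evaluate the permutation at will, while every cipher query has to pass coherently through a device that holds the secret key.
It is therefore natural to count the $q$ cipher queries and the $t$ permutation queries separately, and to ask which pairs $(q,t)$ break the cipher.

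Two earlier works come closest to this question.
Childs, Kothari, Ozols and Roetteler \cite{ckor} showed that two queries identify a hidden shift of a random Boolean function. There the unshifted function is completely known, which corresponds to $t=2^N$.
Ananth, Bostanci, Gulati and Lin \cite{abgl} studied a Haar-random unitary masked by an $N$-bit Pauli key, without inverse queries.
They found that security against polynomially many queries ends at roughly $N/\log N$ keyed queries.
The main term of their security bound is $\sqrt q\,(q+t)^{q+1}/2^{N/2}$, which for constant $q$ is useful up to $t\approx2^{N/(2q+2)}$.
To our knowledge, the tradeoff for EM has not been determined, and no polynomial-time attack on EM with a random permutation was known to use $(1-\Omega(1))N$ cipher queries.

We determine this tradeoff. For $q\le t$, the best probability of key recovery is
\[
\min\Big\{1,\ \frac{t}{2^N}\binom{q+t}{q}\Big\}
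\]
up to factors polynomial in $q$ (Theorem~\ref{thm:main}).
A single attack achieves it throughout, and this attack runs in polynomial time when $q$ is about $N/2$ (Theorem~\ref{thm:efficient}).
Table~\ref{tab:compare} lists some consequences.
For example, at $N=128$ we need $41$ cipher queries and fewer than $4400$ permutation queries, where Simon's attack needs $127$ independent equations.
All results concern noiseless circuits, and we report no experiments.

\begin{table}[t]
\centering
\caption{Key recovery with constant success probability. $H_2$ is the binary entropy and $0<\alpha<1/2$. In the last two rows only queries are counted.}
\label{tab:compare}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llll}
\toprule
Attack & Cipher $q$ & Permutation $t$ & Time\\
\midrule
Simon \cite{km,bonnetain} & $N+O(1)$ & $N+O(1)$ & $\poly(N)$\\
Thm.~\ref{thm:efficient} & $\le N/2$ & $N/2+o(N)$ & $\poly(N)$\\
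Thm.~\ref{thm:efficient} & $\alpha N$ & $2^{(1-H_2(\alpha)+o(1))N/2}$ & $t\poly(N)$\\
Cor.~\ref{cor:threshold} & $2\le q\le N$ & $\Theta(q\,2^{N/(q+1)})$ & --\\
Cor.~\ref{cor:threshold} & $2$ & $\Theta(2^{N/3})$ & --\\
\bottomrule
\end{tabular}
\end{table}

\section{Key Recovery for the Even-Mansour Cipher using Few Queries}
\label{sec:methods}

\subsection{Even-Mansour Cipher}

Let $V=\{0,1\}^N$ and $n=2^N$, with $N\ge4$. For a permutation $P$ of $V$ and a key $k=(k_1,k_2)\in V^2$, the cipher is
\[
\EM_k(x)=P(x\oplus k_1)\oplus k_2 .
\]
A query to a permutation $F$ is the gate $\ket{x,v}\mapsto\ket{x,v\oplus F^{\pm1}(x)}$, where an additional qubit selects the direction.
A \textbf{$(q,t)$-attacker} is a quantum circuit of any size that contains $q$ queries to the cipher and $t$ queries to $P$, in any order.

Let $P$ and $k$ be uniformly random.
We write $\Succ(q,t)$ for the largest probability with which a $(q,t)$-attacker outputs $k$.
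We write $\Adv(q,t)$ for the largest advantage with which it distinguishes $(\EM_k,P)$ from two independent random permutations.
For each $k$, the permutation $\EM_k$ is uniform and $P(x)=\EM_k(x\oplus k_1)\oplus k_2$.
Both quantities are therefore symmetric in $q$ and $t$, and it suffices to treat $q\le t$.
Throughout,
\[
L=\binom{q+t}{q}.
\]

\subsection{Fourier States}

For a mask $u\in V$, define
\[
\hat f_u(y)=\frac1n\sum_{x}(-1)^{u\cdot P(x)+x\cdot y},
\qquad
\ket{\phi_u}=\sum_y\hat f_u(y)\ket y ,
\]
and let $p_u(y)=\hat f_u(y)^2$.
A query to $P$ with Hadamard gates on all $2N$ qubits before and after it maps $\ket0\ket u$ to $\ket{\phi_u}\ket u$.
The same circuit with $\EM_k$ in place of $P$ gives
\begin{equation}\label{eq:fourier}
(-1)^{k_2\cdot u}\,Z^{k_1}\ket{\phi_u}\ket u ,
\end{equation}
where $Z^{k_1}\ket y=(-1)^{k_1\cdot y}\ket y$.
The key is thus stored in linear phases. It cannot be read off by a Hadamard transform only because of the irregular amplitudes $\hat f_u(y)$.

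\subsection{The Attack}
\label{sec:attack}

The idea is to hide a few states \eqref{eq:fourier} among many copies of $\ket{\phi_u}$, in a superposition of positions.
Measuring all copies turns the irregular amplitudes into a global factor and leaves the key in the relative phases of the positions.
One more cipher query then spreads these phases over all of $V$.

The parameters are integers $m\ge q-1$ and $r\ge0$, and a family $\mathcal I$ of $M\ge1$ subsets of $\{1,\dots,m\}$, each of size $q-1$.

\textbf{(1)} Choose $u\in V$ uniformly. Prepare $q-1$ copies of $Z^{k_1}\ket{\phi_u}$, $m-q+1$ copies of $\ket{\phi_u}$, and the state $M^{-1/2}\sum_{I\in\mathcal I}\ket I$.
Controlled on $I$, permute the $m$ copies so that those from the cipher occupy the positions in $I$. Measure the $m$ copies.
The outcomes $y_1,\dots,y_m$ are independent samples from $p_u$, and up to sign the remaining state is
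\[
\frac1{\sqrt M}\sum_{I\in\mathcal I}(-1)^{k_1\cdot s(I)}\ket I,
\qquad s(I)=\bigoplus_{i\in I}y_i .
\]

\textbf{(2)} Apply the isometry $\ket I\mapsto\ket{s(I)}\ket{\nu(I)}$, where $\nu(I)$ counts the lexicographically earlier members of $\mathcal I$ with the same sum.
With $S=\{s(I):I\in\mathcal I\}$, the component with $\nu=0$ is $M^{-1/2}\sum_{s\in S}(-1)^{k_1\cdot s}\ket s$.
The register $\nu$ is not used again, and we follow only this component.

\textbf{(3)} Use the last cipher query to prepare \eqref{eq:fourier} with a uniform superposition of masks $w$. Add its first register $y$ into $s$, obtaining $z=s\oplus y$. The state is now
\[
\frac1{\sqrt{Mn}}\sum_{z,w}(-1)^{k_1\cdot z+k_2\cdot w}\ket z\,\big(\Lambda_z\ket{\phi_w}\big)\ket w ,
\]
where $\Lambda_z$ projects onto the strings $y\in z\oplus S$.

\textbf{(4)} Write $\|\Lambda_z\ket{\phi_w}\|=\sin\theta_{z,w}$ with $\theta_{z,w}\in[0,\pi/2]$.
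Let $G_{z,w}$ prepare $\ket{\phi_w}$ and then apply $r$ rounds of amplitude amplification \cite{bhmt} for $\Lambda_z$.
It makes $2r+1$ queries to $P$ and satisfies
\[
\bra0G_{z,w}^\dagger\Lambda_z\ket{\phi_w}=\sin\theta_{z,w}\,\sin\big((2r+1)\theta_{z,w}\big).
\]
Controlled on $(z,w)$, apply $G_{z,w}^\dagger$ to the middle register.

\textbf{(5)} Apply Hadamard gates to $z$ and $w$, measure them, and output the result.

The attack makes $q$ cipher queries and $(m-q+1)+(2r+1)$ permutation queries.
All queries are forward queries, and the cipher queries can be made in parallel at the start.
Put
\[
X=\sqrt{n/M}\,\sin\theta_{z,w},\qquad g=\sin\big((2r+1)\theta_{z,w}\big).
\]
Given $u,y_1,\dots,y_m$, the final amplitude of $\ket{k_1}\ket0\ket{k_2}$ is the average of $Xg$ over uniform $z,w$.
By Jensen's inequality, for every key,
\begin{equation}\label{eq:success}
\Pr[\text{output}=k]\ \ge\ \big(\E[Xg]\big)^2 .
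\end{equation}
Here $\E$ is over $u,y_1,\dots,y_m,z,w$, and also over $P$ if $P$ is random.

The ingredients have precedents.
Superpositions over sets of bounded size underlie van Dam's oracle interrogation \cite{vandam}, and they are mapped to their sums in decoded quantum interferometry \cite{dqi}.
The state after (1) is a phase vector in the sense of Kuperberg \cite{kuperberg}.
Adding Fourier labels and erasing the rest is the measurement used in \cite{ckor}, and amplitude amplification was used to reshape Fourier amplitudes in \cite{orr}.
What steps (1) and (4) add is a way to do the erasure with few queries to $P$.

\section{Permutations and Tools}
\label{sec:tools}

\subsection{Substitution Boxes and Random Permutations}
\label{sec:sboxes}

Our analysis of the attack depends on $P$ through two numbers. Let $\partial_hP(x)=P(x)\oplus P(x\oplus h)$ and
\begin{gather*}
\eta(h)=\Pr_{x,x'}\big[\partial_hP(x)=\partial_hP(x')\big],\\
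\lambda=\sum_{h\ne0}\eta(h),\qquad \mu=\sum_{h\ne0}\eta(h)^2 .
\end{gather*}
The S-boxes of \cite{koehler} consist of inversion in $\mathbb F_{2^N}$ followed by an affine bijection.
For such a map and $h\ne0$, the function $\partial_hP$ takes each value at most four times \cite{nyberg}.
Hence $\eta(h)\le4/n$, so $\lambda\le4$ and $\mu\le16/n$ for every $N$.
Random permutations behave in the same way on average.

\begin{lemma}\label{lem:random}
For uniform $P$, we have $\E\lambda\le4$ and $\E\mu\le32/n$.
\end{lemma}
\begin{IEEEproof}
Fix $h\neq0$. With probability $2/n$, we have $x'\in\{x,x\oplus h\}$.
Otherwise four distinct points are involved, and given three of their images, the fourth has the required value with probability at most $1/(n-3)$.
So $\E\eta(h)\le4/n$.

Next, $\eta(h)^2$ is the probability that the equality holds for two independent pairs $(x,x')$ and $(x'',x''')$.
Condition on $x,x',x''$ and on the values of $P$ at these points and at their shifts by $h$.
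Then $x'''$ is one of these points with probability at most $6/n$. Otherwise the second equality has probability at most $1/(n-7)\le2/n$.
Thus $\E\eta(h)^2\le(8/n)\E\eta(h)$. Summing over $h$ gives both claims.
\end{IEEEproof}

\subsection{Quantum Circuit Synthesis}
\label{sec:circuits}

Suppose that $m\le N$, that $\mathcal I$ contains all subsets of size $q-1$, and that $y_1,\dots,y_m$ turn out to be linearly independent.
Then every step has an explicit circuit.

The superposition over $I$ is a Dicke state and takes $O(mq)$ gates \cite{dicke}.
To route the copies for $I=\{i_1<\dots<i_{q-1}\}$, start with the cipher copies in front and swap the positions $j$ and $i_j$ for $j=q-1,\dots,1$.
Gaussian elimination extends the $y_i$ to a basis of $V$.
Step (2) is then an invertible linear map on the zero-padded indicator vector of $I$, which takes $O(N^2)$ CNOT gates, and $\nu$ is always zero.
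To test $y\in z\oplus S$, apply the inverse map to $y\oplus z$. Then check that the first $m$ bits have weight $q-1$ and that the other bits vanish.

Apart from its queries, the attack then uses $O(N^2)$ qubits and $(r+1)\poly(N)$ one- and two-qubit gates and classical operations.
It needs no lookup table of $P$.

\subsection{Compressed Permutation Oracle}
\label{sec:compressed}

The security proof uses Carolan's compressed permutation oracle \cite{carolan}, which extends Zhandry's technique \cite{zhandry}.
A \textbf{table} $D\subseteq V^2$ is the graph of an injective partial function.
The oracle keeps a register spanned by tables, initially empty.

A forward query at $x$ applies $\mathsf C\,\mathsf R\,\mathsf C$.
The operator $\mathsf R$ adds $D(x)$ to the answer register if $D(x)$ is defined, and does nothing otherwise.
The operator $\mathsf C$ has one block for each table $D_0$ that is undefined at $x$.
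This block is spanned by $D_0$, written $\ket\bot$, and by the tables $D_0\cup\{(x,v)\}$, written $\ket v$, for $v\in W=V\setminus\im D_0$. On it,
\begin{equation}\label{eq:C}
\mathsf C=1-e_We_W^\dagger,\qquad e_W=\ket\bot-\frac1{\sqrt{|W|}}\sum_{v\in W}\ket v .
\end{equation}
Inverse queries are defined in the same way with the two coordinates of the table exchanged.
We call each of the three factors, controlled on the point and direction of the query, a \textbf{step}.
Every step is a Hermitian unitary.
A query changes only the entry at the queried point. So during and after the $j$-th query, tables have at most $j$ entries.

We use the following consequence of Theorem~3.1 of Carolan and Majenz \cite{cm}.
It concerns \emph{swap queries}, which exchange a blank symbol in the answer register with the function value. In the compressed version, $\mathsf R$ exchanges the blank with $D(x)$ if this is defined.

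\begin{lemma}[\cite{cm}]\label{lem:sound}
There is an isometry from the span of the permutations to the span of the tables with the following property.
For every algorithm making $\tau\le\sqrt n$ forward or inverse swap queries, the final state with the compressed oracle is within Euclidean distance $O(\tau/\sqrt n)$ of the image of the final state with a uniform superposition of permutations.
\end{lemma}

One of our queries is simulated by two swap queries: load the value into a blank register, add it to the answer unless the register is still blank, and unload it.
In the compressed version the two inner copies of $\mathsf C$ cancel, and exactly $\mathsf C\mathsf R\mathsf C$ remains.
A cipher query is simulated likewise, by loading at $x\oplus k_1$ and adding the loaded value plus $k_2$ unless the register is blank. For inverse queries, $k_1$ and $k_2$ change roles.
Its compressed version is exactly $\T_k\,\mathsf C\mathsf R\mathsf C\,\T_k$, where
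\[
\T_k\ket D=\ket{D\oplus k},\qquad D\oplus k=\{d\oplus k:d\in D\}.
\]

\section{Results and Discussion}
\label{sec:results}

We first state the results. Sections~\ref{sec:error} and~\ref{sec:parameters} prove the attack bounds, and Sections~\ref{sec:merge}--\ref{sec:indist} prove the security bounds.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for all $N\ge4$ and $1\le q\le t$, with $\sigma=q^2tL/2^N$.
\begin{enumerate}
\item[(a)] $\Succ(q,t)\ge c\min\{1,\ tL/(q\,2^N)\}$.
\item[(b)] For every $\varepsilon>0$ there is a $C_\varepsilon$ such that $\Succ(q,t)\ge1-\varepsilon$ whenever $q\ge2$, $N\ge C_\varepsilon$ and $tL\ge C_\varepsilon\,q\,2^N$.
\item[(c)] $\Succ(q,t)\le C\sigma$, even if only $k_1$ has to be found.
\item[(d)] $\Adv(q,t)\le C(\sqrt\sigma+q\sigma)$.
\end{enumerate}
\end{theorem}

For constant $q$, the optimal success probability is therefore $\Theta(\min\{1,t^{q+1}/2^N\})$.
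By (d), an attacker with $o(N/\log N)$ superposition queries to the cipher and polynomially many queries to $P$ has advantage at most $2^{-N/2+o(N)}$.

\begin{corollary}\label{cor:threshold}
Let $t^*$ be the least $t$ with $\Succ(q,t)\ge2/3$. For large $N$ and uniformly in $2\le q\le N$,
\[
t^*=\Theta\big(q\,2^{N/(q+1)}\big).
\]
If $q\to\infty$ and $q=o(N)$, then $t^*=(1+o(1))\,(q/e)\,2^{N/(q+1)}$.
Moreover, every attack with constant success probability has $q+t\ge N-O(\log N)$.
\end{corollary}
\begin{IEEEproof}
For $t\ge q$ we have $(t/q)^q\le L\le(2et/q)^q$.
So (b) gives the upper bound on $t^*$, and (c) gives the lower bound if $t^*\ge q$.
If $t^*<q$, then (c) at $(q,q)$ gives $q^34^q=\Omega(2^N)$, so $2^{N/(q+1)}=O(1)$.
Also, (c) with the roles of $q$ and $t$ exchanged gives $N^3\binom{N+t^*}{t^*}=\Omega(2^N)$. So $t^*=\Omega(N)$, as required.

If $q\to\infty$ and $q=o(N)$, then $t^*/q\to\infty$. Hence $L=((1+o(1))\,et/q)^q$ for $t\in\{t^*-1,t^*\}$.
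Now take $(q+1)$-th roots in (b) and (c), and use $q^{O(1)/q}\to1$.
The last claim follows from (c) and $L\le2^{q+t}$.
\end{IEEEproof}

\begin{theorem}\label{thm:efficient}
Let $2\le q\le m\le N-2$ and $M=\binom m{q-1}$.
There is an attack with $q$ cipher queries and at most $m-q+1+\frac{2\pi}3\sqrt{n/M}$ permutation queries that runs in time $\sqrt{n/M}\poly(N)$ on $O(N^2)$ qubits.
For every $P$ and $k$, it fails to output $k$ with probability at most
\begin{equation}\label{eq:failure}
(1+\lambda)2^{m-N}+162\Big(\frac\lambda M+\mu+\frac{(1+\lambda)M}{n}\Big).
\end{equation}
\end{theorem}

Take $m=N-\lceil\log_2N\rceil$. Since $m\le M\le2^m$, the bound \eqref{eq:failure} is $O(1/N)$, both for the AES-like S-boxes and on average for a random $P$.
Standard estimates for binomial coefficients give three cases.
\begin{enumerate}
\item For $q=\lfloor m/2\rfloor+1\le N/2$, we have $n/M=O(N^{3/2})$. The time is polynomial and $q+t=N+O(N^{3/4})$. For a random $P$, the leading term is optimal by Corollary~\ref{cor:threshold}.
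\item The time remains polynomial for $q=\lfloor N/2-b\sqrt{N\log N}\rfloor$ with any constant $b>0$.
\item For $q=\lfloor\alpha N\rfloor$ with constant $0<\alpha<1/2$, the time is $2^{(1-H_2(\alpha))N/2}\poly(N)$. For comparison, $\alpha N$ Simon equations followed by a Grover search cost about $2^{(1-\alpha)N/2}$.
\end{enumerate}
For the example in the introduction, take $N=128$, $m=120$ and $q=41$.
Stirling's formula gives $2^{106}<M<2^{107}$.
Thus $t<4400$, and for a random $P$ the failure probability is below $0.02$.

\subsection{Error Analysis}
\label{sec:error}

By \eqref{eq:success}, we want $X$ to be concentrated near $1$. We compare $X^2=\frac nM\sum_{s\in S}p_w(z\oplus s)$ with
\[
Y=\frac nM\sum_{I\in\mathcal I}p_w(z\oplus s(I))\ \ge\ X^2 .
\]
Put $\kappa=(1+\lambda)M/n$ and $\omega=\lambda/M+\mu$.

\begin{lemma}\label{lem:moments}
Fix $P$. Every nonempty $F\subseteq\{1,\dots,m\}$ satisfies $\Pr[s(F)=0]\le(1+\lambda)/n$. Furthermore,
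\[
\E Y=1,\quad \E(Y-1)^2\le\min\{\lambda,\omega\},\quad \E X^2\ge1-\kappa/2 .
\]
\end{lemma}
\begin{IEEEproof}
Let $\gamma_u(h)=\sum_yp_u(y)(-1)^{h\cdot y}=\E_x(-1)^{u\cdot\partial_hP(x)}$.
Then $\gamma_u(0)=1$, $|\gamma_u(h)|\le1$ and $\E_u\gamma_u(h)^2=\eta(h)$.
For $h\ne0$ we also have $\E_u\gamma_u(h)=0$, because $P$ is injective.
Hence, for $h\neq0$ and $F\ne\emptyset$,
\begin{equation}\label{eq:bias}
\E(-1)^{h\cdot s(F)}=\E_u\gamma_u(h)^{|F|}\le\eta(h).
\end{equation}
The probability of $s(F)=0$ is the average of the left side over all $h\in V$, which proves the first claim.

We have $\E_zX^2=|S|/M$, and $M-|S|$ is at most the number of unordered pairs $I\ne I'$ with $s(I\triangle I')=0$. This gives the bound on $\E X^2$.

Finally, Fourier inversion gives
\[
Y=\sum_h(-1)^{h\cdot z}\gamma_w(h)\,b_h,\qquad b_h=\frac1M\sum_{I\in\mathcal I}(-1)^{h\cdot s(I)} .
\]
So $\E Y=1$. Since $w$ is independent of $b_h$, we get $\E(Y-1)^2=\sum_{h\ne0}\eta(h)\,\E b_h^2$.
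Here $b_h^2\le1$, and \eqref{eq:bias} gives $\E b_h^2\le1/M+\eta(h)$.
\end{IEEEproof}

\begin{lemma}\label{lem:attack}
(i) Let $M\le n/4$, $\theta_0=\arcsin\sqrt{M/n}$ and $r=\lfloor\pi/(4\theta_0)\rfloor$. Then $2r+1\le\frac{2\pi}3\sqrt{n/M}$, and for every $P$ the attack fails with probability at most $162(\omega+\kappa)$.

(ii) Let $P$ be uniform, and let $r$ and $M$ satisfy $\beta:=(2r+1)\sqrt{M/n}\le1/4$. Then the attack succeeds with probability at least $\beta^2/4$.
\end{lemma}
\begin{IEEEproof}
(i) We have $\theta_0\le\pi/6$ and $|(2r+1)\theta_0-\pi/2|\le\theta_0$. This implies the bound on $2r+1$.
By concavity, the chord of the sine between $\theta_0$ and any $\theta\in[0,\pi/2]$ has slope at least $3/(2\pi)$. Therefore
\[
\big|(2r+1)\theta_{z,w}-\pi/2\big|\le\theta_0+(2\pi/3)^2|X-1| ,
\]
and so $1-g\le\theta_0^2+20(X-1)^2$. It follows that
\[
X(1-g)\le2\theta_0^2+40(X-1)^2 .
\]
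This is immediate for $X\le2$, and for $X>2$ it follows from $2X\le4(X-1)^2$.

Since $0\le X\le\sqrt Y$, we have $(X-1)^2\le2(Y-1)^2+2(Y-X^2)$. Lemma~\ref{lem:moments} then gives $\E(X-1)^2\le2\omega+\kappa$.
Also $2\theta_0^2\le2(\pi/3)^2M/n\le3\kappa$.
Using $1-X=\frac12(1-X^2)+\frac12(X-1)^2$, we obtain
\[
1-\E[Xg]\le\tfrac14\kappa+3\kappa+\tfrac{81}2(2\omega+\kappa)\le81(\omega+\kappa).
\]
The claim follows from \eqref{eq:success} and $x^2\ge1-2(1-x)$.

(ii) The angle $(2r+1)\theta_{z,w}$ lies between $\beta X$ and $\frac\pi2\beta X$.
From $\sin x\ge x-x^3/6$ for $x\ge0$, we get $Xg\ge\beta X^2-\frac23\beta^3X^4$.
As $M\le n/16$, Lemmas~\ref{lem:random} and~\ref{lem:moments} give $\E X^2\ge27/32$ and $\E X^4\le\E Y^2\le5$.
Hence $\E[Xg]\ge\beta\,(\frac{27}{32}-\frac5{24})\ge\beta/2$.
\end{IEEEproof}

\subsection{Choice of Parameters}
\label{sec:parameters}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:efficient}]
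Use the circuits of Section~\ref{sec:circuits} with $r$ as in Lemma~\ref{lem:attack}(i), and abort if the $y_i$ are linearly dependent.
By Lemma~\ref{lem:moments} and a union bound over $F$, an abort has probability at most $(1+\lambda)2^{m-N}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a),(b)]
Reserve $\rho\le t$ queries for step (4) and put $m=t-\rho+q-1$. Then $M$ can be any positive integer up to
\begin{equation}\label{eq:M0}
M_0=\prod_{i=1}^{q-1}\frac{t-\rho+i}{i}\ \ge\ \Big(1-\frac\rho t\Big)^{q-1}\frac{qL}{2t}.
\end{equation}
The first factor on the right is at least $1/e$ if $\rho\le t/q$.

For (a), let $\rho=2r+1$ be the largest odd integer not exceeding $\min\{t/q,\sqrt n/4\}$. Let $M=\min\{M_0,\lfloor n/(16\rho^2)\rfloor\}$, so that $\beta\le1/4$.
If $t/q>\sqrt n/4$, then $\beta\ge1/12$.
If $M<M_0$, then $\beta^2\ge1/32$.
Otherwise $\rho\ge t/(3q)$ and $M=M_0$, so $\beta^2\ge tL/(18e\,qn)$.
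In each case, Lemma~\ref{lem:attack}(ii) gives (a).

For (b), Lemmas~\ref{lem:random} and~\ref{lem:attack}(i) provide a $\delta\in(0,1/4)$, depending only on $\varepsilon$, such that the failure probability is at most $\varepsilon$ whenever $1/\delta\le M\le\delta n$. Put
\[
\ell=\lceil3/\sqrt\delta\rceil,\quad \rho=\max\{\lfloor t/q\rfloor,\ell\},\quad M=\min\{M_0,\lfloor\delta n\rfloor\}.
\]
Since $t\,4^t\ge tL\ge n$, we may assume $t\ge2\ell$, $t\ge2/\delta$ and $\lfloor\delta n\rfloor\ge1/\delta$ by taking $N$ large.
As $q\ge2$, we then have $\rho\le t/2$ and $M_0>t-\rho\ge1/\delta$. So $M$ is in the required range.

It remains to check $2r+1\le\rho$, for which $\rho^2M\ge9n/2$ suffices.
If $M=\lfloor\delta n\rfloor\ge\delta n/2$, this holds because $\rho\ge\ell$.
If $M=M_0$, the first factor in \eqref{eq:M0} is at least $\min\{1/e,(1-\ell/t)^t\}\ge4^{-\ell}$.
Together with $\rho\ge t/(2q)$, this gives $\rho^2M\ge4^{-\ell}tL/(8q)$, which is at least $9n/2$ once $C_\varepsilon\ge36\cdot4^\ell$.
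\end{IEEEproof}

\subsection{Merging Two Tables}
\label{sec:merge}

In the ideal experiment, the cipher and the permutation have separate tables $A$ and $B$. In the real experiment they share one table, which should be $(A\oplus k)\cup B$.
Comparing experiments through a map between their tables is a standard method, and isometries are used for this purpose in \cite{abgl,acmt}.
We use the plain union. It is far from an isometry, but we show that it nearly commutes with every step.

Call two tables \textbf{compatible} if their domains are disjoint and their images are disjoint.
Define $\J\ket{A,B}=\ket{A\cup B}$ for compatible tables and $\J\ket{A,B}=0$ otherwise. Put
\begin{equation}\label{eq:Jk}
\J_k=\J(\T_k\otimes1)=\T_k\,\J(1\otimes\T_k).
\end{equation}
We use one counting fact repeatedly.
A given list of items can be split into a first part of size at most $a$ and a second part of size at most $b$ in at most $\binom{a+b}a$ ways.
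To see this, pad the word that describes the split to a word with exactly $a$ letters of the first kind and $b$ of the second.

\begin{lemma}\label{lem:merge}
Let $1\le a+b\le n/2$ and $L_0=\binom{a+b}a$.
Let $\xi$ be a unit vector on the query registers, two tables $A,B$ and any further registers, supported on $|A|\le a$ and $|B|\le b$.
Then $\|\J_k\xi\|^2\le L_0$ for every $k$.
If $U$ is a step and $U_B$ is the same step acting on $B$, then
\[
\Big(\E_k\big\|(U\J_k-\J_kU_B)\xi\big\|^2\Big)^{1/2}\le8a\sqrt{\frac{L_0}{(a+b)\,n}} .
\]
\end{lemma}
\begin{IEEEproof}
Each table has at most $L_0$ preimages in the support of $\xi$, so the first claim is the Cauchy-Schwarz inequality.
The second is trivial for $a=0$, so let $a\ge1$.
All operators are block diagonal in the point $x$ and the direction of the query. We may therefore fix both, and by symmetry we take the forward direction.

Put $\Delta=U\J-\J U_B$. We have to bound $\Delta(\T_k\otimes1)\xi$.
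Write $(\T_k\otimes1)\xi=\xi'+\xi''$, where the first table is defined at $x$ in $\xi'$ and undefined at $x$ in $\xi''$.
From now on, $A$ denotes this shifted table.

\textit{\textbf{The part $\xi'$.}}
Since $k_1$ is uniform, $\E_k\|\xi'\|^2\le a/n$.
The entry of $A\cup B$ at $x$ must come from $A$, so a table has at most $\binom{a+b-1}{a-1}=aL_0/(a+b)$ preimages.
The same count applies to $U_B\xi'$. Indeed, $\J$ annihilates its components in which $B$ is defined at $x$, and the others still have $|B|\le b$. Hence
\begin{equation}\label{eq:part1}
\E_k\|\Delta\xi'\|^2\le\frac{4a^2L_0}{(a+b)\,n}.
\end{equation}

\textit{\textbf{The part $\xi''$.}}
If $U=\mathsf R$, then $\Delta\xi''=0$, because $A\cup B$ and $B$ agree at $x$.
Let $U=\mathsf C$, and let $B_0$ be $B$ without its entry at $x$.
Split $\xi''$ into orthogonal components $\xi_{A,B_0}$.
Both terms of $\Delta$ annihilate such a component unless $A$ and $B_0$ are compatible.

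If they are compatible, put $W=V\setminus\im B_0$ and $W'=W\setminus\im A$.
Then $\J$ maps the block of $(A,B_0)$ to the block of $A\cup B_0$, and it acts as the projection $Q$ that removes the values in $\im A$.
With $e=e_W$ and $e'=e_{W'}$, equation \eqref{eq:C} shows that on this block
\begin{align*}
\Delta&=(Qe)e^\dagger-e'e'^\dagger\\
&=(Qe)\big((1-Q)e\big)^\dagger+\big[(Qe)(Qe)^\dagger-e'e'^\dagger\big].
\end{align*}
Let $\delta=|A|/|W|\le2a/n$.
Then $\|(1-Q)e\|=\sqrt\delta$ and $\|Qe-e'\|=1-\sqrt{1-\delta}\le\delta$, while $\|Qe\|,\|e'\|\le\sqrt2$. Therefore
\[
\|\Delta\xi_{A,B_0}\|^2\le4\delta\,\|(1-Q)\xi_{A,B_0}\|^2+16\delta^2\|\xi_{A,B_0}\|^2 .
\]
The sum of the terms $\|(1-Q)\xi_{A,B_0}\|^2$ is at most the weight of the event $B(x)\in\im A$. Since $k_2$ is uniform, this weight is at most $a/n$ on average.
At most $L_0$ pairs $(A,B_0)$ map to the same block, so Cauchy-Schwarz gives
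\begin{equation}\label{eq:part2}
\E_k\|\Delta\xi''\|^2\le L_0\,\frac{8a^2+64a^2}{n^2}\le\frac{36a^2L_0}{(a+b)\,n}.
\end{equation}
Adding the square roots of \eqref{eq:part1} and \eqref{eq:part2} proves the lemma.
\end{IEEEproof}

\subsection{Security against Key Recovery}
\label{sec:recovery}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(c)]
We may assume $\sigma\le1/64$. Since $t^2/n\le\sigma$, we then have $2(q+t)\le\sqrt n$.
Defer all measurements of the attacker to the end.
By Lemma~\ref{lem:sound}, passing to compressed oracles changes the square root of any output probability by $O(t/\sqrt n)=O(\sqrt\sigma)$.
In the real experiment this holds for each key. In the ideal experiment we apply the lemma to the two permutations in turn.

Let $\Phi_k$ be the state of the compressed real experiment with key $k$.
Let $\Psi$ be the state of the compressed ideal experiment, in which cipher queries act on $A$ and permutation queries act on $B$.
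At all times, $\Psi$ is a unit vector that does not depend on $k$ and is supported on $|A|\le q$, $|B|\le t$.
Initially $\Phi_k=\J_k\Psi$.

Consider the distance $(\E_k\|\Phi_k-\J_k\Psi\|^2)^{1/2}$.
The attacker's own gates leave it unchanged.
By Lemma~\ref{lem:merge} and unitarity, each of the $3t$ permutation steps increases it by at most $8q\sqrt{L/((q+t)n)}$.
For a cipher step, \eqref{eq:Jk} gives
\[
\T_kU\T_k\J_k-\J_kU_A=\T_k(U\J-\J U_A)(1\otimes\T_k).
\]
So Lemma~\ref{lem:merge} applies with the tables exchanged, and each of the $3q$ cipher steps adds at most $8t\sqrt{L/((q+t)n)}$. At the end,
\begin{equation}\label{eq:close}
\big(\E_k\|\Phi_k-\J_k\Psi\|^2\big)^{1/2}\le48\,qt\sqrt{\frac{L}{(q+t)n}}\le48\sqrt\sigma .
\end{equation}

Let $\Pi_{k_1}$ project the attacker's output onto $k_1$.
These projectors commute with $\J_k$ and sum to the identity, so
\[
\E_k\|\Pi_{k_1}\J_k\Psi\|^2\le L\,\E_k\|\Pi_{k_1}\Psi\|^2=L/n\le\sigma .
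\]
With \eqref{eq:close}, the square root of the success probability is $O(\sqrt\sigma)$.
\end{IEEEproof}

\subsection{Indistinguishability}
\label{sec:indist}

We keep the notation of the last proof and the assumption $\sigma\le1/64$.
It remains to show that $\J_k$ nearly preserves the norms of the states that actually occur.
For this we split each of the two tables once more. Define
\[
\K\ket{A_1,A_0,B_1,B_0}=\E_k\big[\J_k\ket{A_1,A_0}\otimes\J_k\ket{B_1,B_0}\big].
\]
Let $\K_{ij}$ be its restriction to $|A_1|=i$ and $|B_1|=j$, and put $L_{ij}=\binom qi\binom tj$.

\begin{lemma}\label{lem:K}
For $0\le i,j\le q$ with $(i,j)\ne(0,0)$, the final ideal state satisfies $\|\K_{ij}^\dagger\Psi\|\le48\,q\sqrt{tL_{ij}/n}$.
\end{lemma}
\begin{IEEEproof}
The norm is zero while both tables are empty, and the attacker's own gates do not change it.
Consider a step $\Psi\mapsto U_B\Psi$.
If $\K_{ij}^\dagger U_B\Psi\neq0$, let $\zeta$ be this vector normalized.
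It is supported on $|A_0|\le q-i$ and $|B_0|\le t-j$. We have
\[
(U_B\K_{ij}-\K_{ij}U_{B_0})\zeta=\E_k\big[\J_k\otimes(U\J_k-\J_kU_{B_0})\big]\zeta .
\]
Apply the first claim of Lemma~\ref{lem:merge} to the first factor and the second claim to the second factor.
This bounds the norm of the vector by $\epsilon=8j\sqrt{L_{ij}/(tn)}$.
Since steps are Hermitian unitaries,
\begin{align*}
\|\K_{ij}^\dagger U_B\Psi\|&=\langle U_B\K_{ij}\zeta,\Psi\rangle\\
&\le|\langle\K_{ij}U_{B_0}\zeta,\Psi\rangle|+\epsilon\ \le\ \|\K_{ij}^\dagger\Psi\|+\epsilon .
\end{align*}
In the same way, a step on $A$ adds at most $8i\sqrt{L_{ij}/(qn)}$.
The total is $24(j\sqrt t+i\sqrt q)\sqrt{L_{ij}/n}$, which is at most the stated bound.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(d)]
Let $\Pi$ be the attacker's accepting projector and put $\chi=\Pi\Psi$.
By Lemma~\ref{lem:sound} and \eqref{eq:close}, it suffices to prove
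\begin{equation}\label{eq:norms}
\big|\E_k\|\J_k\chi\|^2-\|\chi\|^2\big|=O(q\sigma).
\end{equation}
Let $\mathsf S$ exchange the registers $A_1$ and $B_1$, and let $\T'_k$ shift both of them by $k$. The matrix
\[
\Gamma_k=(\J\otimes\J)\,\T'_k\mathsf S\,(\J\otimes\J)^\dagger
\]
is symmetric and has nonnegative entries.
It maps $\ket{A,B}$ to the sum of
\[
\ket{(A\setminus A_1)\cup(B_1\oplus k),\ (B\setminus B_1)\cup(A_1\oplus k)}
\]
over all $A_1\subseteq A$ and $B_1\subseteq B$, omitting terms in which a union is incompatible.
In other words, it redistributes the entries of $A\oplus k$ and $B$ between the two tables in all possible ways.

First we compare $\Gamma_k$ with $\J_k^\dagger\J_k$.
The two agree on pairs for which $A\oplus k$ and $B$ are compatible.
Redistribution preserves the multiset of entries, and hence also compatibility.
So $\Gamma_k-\J_k^\dagger\J_k$ is the block of $\Gamma_k$ on the incompatible pairs.
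Restricted to $|A|\le q$ and $|B|\le t$, this block has row sums at most $L$ by the counting fact. Its norm is therefore at most $L$.
A fixed pair is incompatible for at most a fraction $2qt/n$ of the keys. Thus
\begin{equation}\label{eq:gamma}
\big|\E_k\langle\chi,\Gamma_k\chi\rangle-\E_k\|\J_k\chi\|^2\big|\le2qtL/n\le2\sigma .
\end{equation}

Next we compare $\E_k\Gamma_k$ with the identity.
The average $\Theta=\E_k\T'_k$ is an orthogonal projector that commutes with $\mathsf S$, and $\K=(\J\otimes\J)\Theta$. Therefore
\[
\E_k\Gamma_k=\K\,\mathsf S\,\K^\dagger=\sum_{i,j}\K_{ji}\,\mathsf S\,\K_{ij}^\dagger .
\]
The term $(0,0)$ is the identity.
Terms with $i>q$ or $j>q$ have expectation zero in $\chi$, since $|A|\le q$.
Also $\|\K_{ij}^\dagger\chi\|\le\|\K_{ij}^\dagger\Psi\|$, because $\Pi$ does not act on the tables.
By Lemma~\ref{lem:K}, the remaining terms contribute in absolute value at most
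\[
\frac{48^2q^2t}{n}\sum_{i,j\le q}\sqrt{L_{ij}L_{ji}}
=\frac{48^2q^2t}{n}\Big(\sum_{i\le q}\sqrt{L_{ii}}\Big)^2 .
\]
Vandermonde's identity gives $\sum_iL_{ii}=L$, so this is at most $48^2(q+1)\sigma$.
Together with \eqref{eq:gamma}, this proves \eqref{eq:norms}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that Simon's algorithm is not the most query-efficient way to break the Even-Mansour cipher.
Half of its queries suffice in polynomial time, and no attack on a random permutation improves on the leading term of this total.
With $2\le q\le N$ superposition queries to the cipher, $\Theta(q\,2^{N/(q+1)})$ permutation queries are necessary and sufficient.
The security of the cipher thus declines gradually with the number of superposition queries.

The savings come at a price in width. Our efficient attack uses $O(N^2)$ qubits, against $2N$ in \cite{koehler}, and our error bounds are not informative at $N=3,4$.
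Its behavior under hardware noise remains to be studied.
It is also open whether $(1/2-\varepsilon)N$ cipher queries suffice in polynomial time, although $O(N/\log N)$ of them suffice with polynomially many permutation queries and unbounded computation.

\end{document}
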